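# Boundary one-point functions of the open XXZ chain from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bargheer, Batmunkh and Ryan expressed the boundary spin expectation values of the open XXZ chain, in any eigenstate and for general integrable boundaries, as ratios of determinants built from the Baxter Q-function. We give a half-page proof. The formula is the product rule applied to the inversion relation of the transfer matrix. The proof uses no self-adjointness, and it never differentiates an eigenvalue, an eigenvector or a Q-function. In two supplementary sections we show that the Q-function cancels from the formula, and that the three assumptions of the original derivation hold for generic boundary parameters at every length.

## 1. Introduction

**Previous work.** The determinant formula is the main result of [1], and to our knowledge the proof there is the only one. It follows the functional separation of variables method of [3] and has four ingredients.

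1. The Baxter difference operator is shown to be self-adjoint for $L$ contour brackets. This involves six integrals, a difference equation for the measure and two regularity conditions.
2. The brackets are shown to annihilate the source term and its parameter derivative.
3. The Baxter equation is differentiated along a differentiable family of eigenvalues and Q-functions.
4. The Hellmann–Feynman theorem is applied to a differentiable family of eigenvectors.

That proof assumes that the spectrum is simple, that each eigenvalue has a unique Q-function, and that the denominator determinant is nonzero. These assumptions are checked numerically for $L\le4$ in [1] and left open in general. The first two are known for chains with generic inhomogeneities [5, 6, 8]. The homogeneous chain is discussed in [7], where non-degeneracy is taken as an input on symmetry grounds.

**What is new.** Section 3 is a complete proof of the theorem of [1], with the same conclusion and no additional assumption. It dispenses with ingredients 1, 3 and 4, and needs only the order of vanishing of the source term from ingredient 2. In their place we multiply the truncated Baxter equation by its mirror image. This gives an identity between explicit matrices, and that identity is all we differentiate. As in [1], the last step is Cramer's rule.

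Sections 4 and 5 are not needed for that proof. They go beyond [1] in two ways.

- The formula holds wherever its two sides are defined, and the Q-function cancels from it (Theorem 2).
- The three assumptions hold for generic boundary parameters and every $L$ (Theorem 3).

The inversion relation itself is well known; see [4] for its operator form in this model. Computing expectation values by differentiating quadratic relations among conserved charges is an idea used for Richardson–Gaudin models in [9].

## 2. Setting and statements

### The model

Fix $L\ge1$ and $\eta\in\mathbb C$ with $\sinh2\eta\ne0$. Throughout, $x=u-\eta/2$. Let

$$
R(x)=\begin{pmatrix}\sinh(x+\eta)&0&0&0\\0&\sinh x&\sinh\eta&0\\0&\sinh\eta&\sinh x&0\\0&0&0&\sinh(x+\eta)\end{pmatrix},
$$

$$
K^\pm(x)=\frac1{\sinh\zeta_\pm}\begin{pmatrix}\sinh(\zeta_\pm+x)&\kappa_\pm e^{\omega_\pm}\sinh2x\\ \kappa_\pm e^{-\omega_\pm}\sinh2x&\sinh(\zeta_\pm-x)\end{pmatrix}.
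$$

The transfer matrix on $(\mathbb C^2)^{\otimes L}$ is

$$
t(u)=\operatorname{tr}_0\big[K^-_0(x+\eta)\,R_{01}(x)\cdots R_{0L}(x)\,K^+_0(x)\,R_{0L}(x)\cdots R_{01}(x)\big].
$$

Put

$$
s=\sinh^2u-\sinh^2\tfrac\eta2=\sinh x\sinh(x+\eta),\qquad p=4s(s+\cosh\eta),\qquad e_\beta=p\,s^{\beta-1}.
$$

We use the same two standard facts as [1]; see [2] and [6, §2].

**(S1)** The matrices $t(u)$ commute, and $t=\mathcal C+\sum_{\beta=1}^L\hat H_\beta e_\beta$ with $\hat H_\beta$ independent of $u$. The scalar part is

$$
\mathcal C=\mathcal C_1+\frac{\mathcal C_1-\mathcal C_2}{\cosh\eta}\,s+\frac{\mathcal C_3}4\,p\sinh^{2L}u,\qquad \mathcal C_1=2\cosh\eta\sinh^{2L}\eta,
$$

$$
\mathcal C_2=2(-1)^{L-1}\cosh^{2L+1}\eta\,\coth\zeta_-\coth\zeta_+,\qquad
\mathcal C_3=\frac{8\kappa_-\kappa_+\cosh(\omega_--\omega_+)}{\sinh\zeta_-\sinh\zeta_+}.
$$

**(S2)** The Hamiltonian is $\sinh\eta\;t'(\eta/2)/\mathcal C_1$ up to an additive constant. The part of $t'(\eta/2)/\mathcal C_1$ that depends on the boundary parameters is

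$$
\sum_{\nu=\pm}\Big[\coth\zeta_\nu\,\sigma^z_\nu+\frac{2\kappa_\nu}{\sinh\zeta_\nu}\big(e^{\omega_\nu}\sigma^+_\nu+e^{-\omega_\nu}\sigma^-_\nu\big)\Big],
$$

where $\nu=-$ means site $1$ and $\nu=+$ means site $L$.

To each of the six boundary spins $\sigma$ attach a derivation $\mathcal D$ and a scalar $\chi$:

| $\sigma$ | $\mathcal D$ | $\chi$ |
|---|---|---|
| $\sigma^z_\nu$ | $\partial_{\zeta_\nu}+\kappa_\nu\coth\zeta_\nu\,\partial_{\kappa_\nu}$ | $-\sinh^2\zeta_\nu$ |
| $\sigma^\pm_\nu$ | $\kappa_\nu\partial_{\kappa_\nu}\pm\partial_{\omega_\nu}$ | $e^{\mp\omega_\nu}\sinh\zeta_\nu/(4\kappa_\nu)$ |

We write $\dot f=\mathcal Df$. Applying $\mathcal D$ to (S2) gives $\sigma=\chi\,\dot t'(\eta/2)/\mathcal C_1$. Since $s$ and $p$ vanish at $\eta/2$ and $p'(\eta/2)=2\sinh2\eta$, this reads

$$
\sigma=\frac{\chi}{\mathcal C_1}\Big[\dot{\mathcal C}'(\eta/2)+2\sinh2\eta\;\mathcal D\hat H_1\Big].\tag{1}
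$$

An *eigenvalue* is a function $\tau=\mathcal C+\sum H_\beta e_\beta$ such that $t(u)|\Psi\rangle=\tau(u)|\Psi\rangle$ for all $u$ and some $|\Psi\rangle\neq0$. For a left eigenvector $\langle\Psi|$ with the same eigenvalue, put $\langle X\rangle_\Psi=\langle\Psi|X|\Psi\rangle/\langle\Psi|\Psi\rangle$.

### The determinants

Choose $\varphi_\pm,\psi_\pm$, locally holomorphic in $\zeta_\pm,\kappa_\pm$, with

$$
\sinh\varphi_\pm\cosh\psi_\pm=\frac{\sinh\zeta_\pm}{2\kappa_\pm},\qquad \cosh\varphi_\pm\sinh\psi_\pm=\frac{\cosh\zeta_\pm}{2\kappa_\pm}.
$$

Set $\Sigma=\varphi_-+\varphi_++\psi_--\psi_+$ and

$$
A(u)=\frac{\sinh(2u+\eta)}{\sinh2u}\sinh^{2L}\!\big(u+\tfrac\eta2\big)\,a_-(x)a_+(x),\qquad
a_\pm(x)=\frac{\sinh(x+\varphi_\pm)\cosh(x\mp\psi_\pm)}{\sinh\varphi_\pm\cosh\psi_\pm},
$$

$$
c_m=\frac{2\kappa_-\kappa_+}{\sinh\zeta_-\sinh\zeta_+}\Big[\cosh(\omega_--\omega_+)-\cosh\big(\Sigma+(L-1-2m)\eta\big)\Big],\qquad F=c_L\,p\,s^{2L}.
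$$

A *Q-function* of $\tau$ is a nonzero polynomial $Q$ in $s$ that solves the Baxter equation

$$
\tau(u)Q(u)=A(u)Q(u-\eta)+A(-u)Q(u+\eta)+F(u).\tag{2}
$$

Let $\gamma$ be a small counterclockwise circle around $\eta/2$. For $1\le\alpha\le L$ define

$$
\langle f\rangle_\alpha=\oint_\gamma\mu_\alpha f\,du+\oint_{\gamma-\eta}\mu_\alpha\frac{A(u+\eta)}{A(-u)}f\,du,\qquad \mu_\alpha=\big(1+e^{2\pi iu/\eta}\big)^{-(2L+3-2\alpha)}.
$$

Finally put $\dot YQ=\dot A(u)Q(u-\eta)+\dot A(-u)Q(u+\eta)-\dot{\mathcal C}Q$ and

$$
M_{\alpha\beta}=\langle Q^2e_\beta\rangle_\alpha,\qquad y_\alpha=\langle Q\,\dot YQ\rangle_\alpha .
$$

Let $M^{(1)}$ be $M$ with its first column replaced by $y$.

Diagonal boundaries, $\kappa_\pm=0$, are included in Theorems 1 and 2. In that case $a_\pm=\sinh(x+\zeta_\pm)/\sinh\zeta_\pm$ and $F=0$, the only parameters are $\zeta_\pm$, and only $\sigma^z_\pm$ are considered.

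### The theorems

The assumptions of [1] are the following, together with uniqueness of $Q$, which our proof does not use.

- **(H1)** $t$ has $2^L$ distinct eigenvalues.
- **(H2)** Every eigenvalue has a Q-function.
- **(H3)** $\det M\ne0$ for every eigenvalue.

By (H1), $t$ has an eigenbasis and $\langle\Psi|\Psi\rangle\neq0$.

**Theorem 1** (Bargheer–Batmunkh–Ryan). *On any open set of boundary parameters where (H1)–(H3) hold, every eigenstate and every boundary spin $\sigma$ satisfy*

$$
\langle\sigma\rangle_\Psi=\frac{\chi}{\mathcal C_1}\left[\dot{\mathcal C}'(\eta/2)+2\sinh2\eta\;\frac{\det M^{(1)}}{\det M}\right].\tag{3}
$$

Write $[x^k]$ for a Taylor coefficient at $x=0$. For $1\le k,\beta\le L$ put

$$
J_{k\beta}=[x^{2k}]\,e_\beta(u)\tau(\eta-u),\qquad b_k=[x^{2k}]\big(\dot A(u)A(\eta-u)-\dot{\mathcal C}(u)\tau(\eta-u)\big).
$$

**Theorem 2.** *Fix the parameters and an eigenvalue $\tau$, without assuming (H1)–(H3).*

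1. *If $\langle\Psi|\Psi\rangle\ne0$, the vector $h_\beta=\langle\mathcal D\hat H_\beta\rangle_\Psi$ solves $Jh=b$.*
2. *If $Q$ is a Q-function of $\tau$, then $M=\Lambda J$ and $y=\Lambda b$ for a matrix $\Lambda$ with $\det\Lambda=c\,Q(\eta/2)^{2L}$. The constant $c\ne0$ depends only on $L$ and $\eta$.*

*Hence (3) holds whenever both sides are defined, and its determinant ratio equals $(J^{-1}b)_1$, which does not involve $Q$.*

**Theorem 3.** *Fix any $L$ and any $\eta$ with $\sinh2\eta\ne0$. Outside the zero set of a nonzero holomorphic function of $(\varphi_\pm,\psi_\pm,\omega_\pm)$, each eigenvalue has a unique monic Q-function of degree $L$, and (H1)–(H3) hold. Thus (3) holds unconditionally for all eigenstates at generic boundary parameters.*

## 3. Proof of Theorem 1

Write $\bar f(u)=f(\eta-u)$, so that the bar is the reflection $x\mapsto-x$. Write $f\equiv g$ if $f-g=O(x^{2L+1})$ at $x=0$. If $f$ is even in $u$, then $f(u-\eta)=\bar f(u)$. The definitions give $A(-u)\equiv\dot A(-u)\equiv F\equiv0$ and $A(\eta/2)=\mathcal C_1\ne0$.

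**Step 1. Multiply the Baxter equation by its mirror image.** Equation (2) and its reflection give

$$
\tau Q\equiv A\bar Q,\qquad \bar\tau\bar Q\equiv\bar AQ.\tag{4}
$$

We have $Q(\eta/2)\ne0$, since otherwise $Q^2e_\beta$ would cancel the triple poles of $\mu_L$ and the last row of $M$ would vanish. So we may multiply the two congruences and cancel $Q\bar Q$, obtaining $\tau\bar\tau\equiv A\bar A$. Since $t$ has an eigenbasis,

$$
t\,\bar t\equiv A\bar A.\tag{5}
$$

**Step 2. Use the product rule.** Apply $\mathcal D$ to (5), coefficient by coefficient, and take the expectation value. Put $h_\beta=\langle\mathcal D\hat H_\beta\rangle_\Psi$ and $v=\langle\dot t\rangle_\Psi=\dot{\mathcal C}+\sum h_\beta e_\beta$. The left side becomes $v\bar\tau+\tau\bar v$, so

$$
g+\bar g\equiv0,\qquad\text{where } g=\dot A\bar A-v\bar\tau.\tag{6}
$$

**Step 3. Read off the formula.** The function $f=Q\,\dot YQ-\sum h_\beta Q^2e_\beta$ is even in $u$, and (4) gives

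$$
\bar Af\equiv\bar AQ\,(\dot A\bar Q-vQ)\equiv Q\bar Q\,g .
$$

Hence $\bar Af+A\bar f\equiv Q\bar Q(g+\bar g)\equiv0$. Substituting $u\to u-\eta$ in the second integral of the bracket gives, for any $f$ even in $u$,

$$
\langle f\rangle_\alpha=\oint_\gamma\frac{\mu_\alpha}{\bar A}\,\big(\bar Af+A\bar f\big)\,du.\tag{7}
$$

The pole of $\mu_\alpha$ has order at most $2L+1$, so for our $f$ the integral is zero. This says $Mh=y$. Cramer's rule gives $h_1=\det M^{(1)}/\det M$, and the expectation value of (1) is (3). ∎

## 4. Proof of Theorem 2

Hypotheses (H1)–(H3) were needed for other states and nearby parameters only to obtain (5). We now prove (5) directly, by a version of the argument of [4].

**Lemma 4.** *Relation (5) holds for all boundary parameters.*

*Proof.* Introduce small inhomogeneities $\theta_j$:

$$
\mathsf t(x)=\operatorname{tr}_0\big[K_0^-(x+\eta)R_{01}(x-\theta_1)\,U_0(x)\,R_{01}(x+\theta_1)\big],
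$$

$$
U_0(x)=R_{02}(x-\theta_2)\cdots R_{0L}(x-\theta_L)\,K_0^+(x)\,R_{0L}(x+\theta_L)\cdots R_{02}(x+\theta_2).
$$

The matrices $\mathsf t(x)$ commute [2], and $\mathsf t(x)=t(u)$ at $\theta=0$.

Let $\mathsf P$ be the flip of $\mathbb C^2\otimes\mathbb C^2$, which commutes with $R$. Put $\rho(x)=\sinh(\eta+x)\sinh(\eta-x)$. Direct multiplication gives

$$
R(0)=\sinh\eta\,\mathsf P,\qquad R(x)R(-x)=\rho(x),
$$

$$
K^\pm(x)K^\pm(-x)=\det K^\pm(x)=1-\frac{\sinh^2x+\kappa_\pm^2\sinh^22x}{\sinh^2\zeta_\pm}=a_\pm(x)a_\pm(-x),
$$

$$
\operatorname{tr}_0\big[K^-_0(x+\eta)\mathsf P_{01}R_{01}(2x)\big]=\sinh(2x+2\eta)\,K^-_1(x).
$$

The off-diagonal entries of the last identity are immediate. Its diagonal entries are the following identity at $\zeta=\pm\zeta_-$:

$$
\sinh(2x+\eta)\sinh(\zeta+x+\eta)+\sinh\eta\sinh(\zeta-x-\eta)=\sinh(2x+2\eta)\sinh(\zeta+x).
$$

Using $\mathsf P_{01}U_0=U_1\mathsf P_{01}$, we obtain

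$$
\begin{aligned}
\mathsf t(\theta_1)&=\sinh\eta\,\sinh(2\eta+2\theta_1)\,U_1(\theta_1)K_1^-(\theta_1),\\
\mathsf t(-\theta_1)&=\sinh\eta\,\sinh(2\eta-2\theta_1)\,K_1^-(-\theta_1)U_1(-\theta_1).
\end{aligned}\tag{8}
$$

The product $U_1(-x)U_1(x)$ telescopes to a scalar. Therefore, at $x=\theta_1$,

$$
\mathsf t(-x)\mathsf t(x)=\frac{\sinh(2\eta+2x)\sinh(2\eta-2x)}{\rho(2x)}\det K^-(x)\det K^+(x)\prod_{j=1}^L\rho(x-\theta_j)\rho(x+\theta_j).\tag{9}
$$

By the Yang–Baxter equation, conjugating $\mathsf t$ by $R_{ij}(\theta_i-\theta_j)$ interchanges two consecutive sites $i,j$ together with their inhomogeneities. Moving site $j$ to the front shows that (9) holds at every $x=\theta_j$. Both sides are even in $x$, so it holds at $x=-\theta_j$. It also holds at $x=0$, where $\mathsf t(0)=2\cosh\eta\prod_j\rho(\theta_j)$.

Let $\theta\to0$, keeping these $2L+1$ points distinct. The right side of (9) tends to $A\bar A$. By Hurwitz's theorem, each entry of $t\bar t-A\bar A$ vanishes to order at least $2L+1$ at $x=0$. ∎

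*Proof of Theorem 2.* By Lemma 4, Step 2 of Section 3 applies whenever $\langle\Psi|\Psi\rangle\ne0$. The coefficients of $x^2,\dots,x^{2L}$ in (6) are the equations $Jh=b$.

For part 2, the congruences (4) give

$$
\bar A\,Q^2e_\beta\equiv Q\bar Q\cdot e_\beta\bar\tau,\qquad \bar A\,Q\,\dot YQ\equiv Q\bar Q\cdot(\dot A\bar A-\dot{\mathcal C}\bar\tau).
$$

The functions $e_\beta$, $\dot A$ and $\dot{\mathcal C}$ vanish at $x=0$. So (7) yields $M=\Lambda J$ and $y=\Lambda b$, where

$$
\Lambda_{\alpha k}=2\oint_\gamma\mu_\alpha\frac{Q\bar Q}{\bar A}\,x^{2k}\,du .
$$

The pole of $\mu_\alpha$ has order exactly $2(L+1-\alpha)+1$. Hence $\Lambda_{\alpha k}=0$ for $k>L+1-\alpha$, while for $k=L+1-\alpha$

$$
\Lambda_{\alpha k}=4\pi i\Big(\frac{-\eta}{2\pi i}\Big)^{2k+1}\frac{Q(\eta/2)^2}{\mathcal C_1}.
$$

Up to sign, $\det\Lambda$ is the product of these $L$ entries. The final assertion follows from (1) and Cramer's rule. ∎

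## 5. Proof of Theorem 3

We use $(\varphi_\nu,\psi_\nu,\omega_\nu)$ as coordinates on the connected open set $\mathcal P\subset\mathbb C^6$ defined by

$$
\sinh\varphi_\nu\cosh\psi_\nu\,\sinh2(\psi_\nu+\varphi_\nu)\,\sinh2(\psi_\nu-\varphi_\nu)\ne0\qquad(\nu=\pm).
$$

The coefficients of $t$, $\mathcal C$, $A$ and $F$ are holomorphic on $\mathcal P$, because $\coth\zeta=\coth\varphi\tanh\psi$ and $\kappa/\sinh\zeta=1/(2\sinh\varphi\cosh\psi)$. By Lemma 4, every eigenvalue satisfies $\tau\bar\tau\equiv A\bar A$.

### 5.1 Existence and uniqueness of $Q$

This step is the homogeneous version of the interpolation argument of [6, 7].

For any polynomial $Q$ in $s$, put $E=\tau Q-A\bar Q$. Then

$$
\bar\tau E+A\bar E=(\tau\bar\tau-A\bar A)Q\equiv0 .
$$

Both $\tau$ and $A$ equal $\mathcal C_1\ne0$ at $x=0$. So if $E\not\equiv0$, its lowest term has odd degree. Thus

$$
\tau Q\equiv A\bar Q\iff[x^{2k-1}](\tau Q-A\bar Q)=0\quad(1\le k\le L).\tag{10}
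$$

These are $L$ homogeneous linear conditions on the $L+1$ coefficients of a polynomial of degree at most $L$. They therefore have a monic solution $Q$ of some degree $m\le L$. Put

$$
W=\tau Q-A(u)Q(u-\eta)-A(-u)Q(u+\eta).
$$

This function is even and $i\pi$-periodic in $u$. Its only possible singularities are simple poles at the zeros of $\sinh2u$, and these are absent because $W$ is even about each such point. As $\operatorname{Re}u\to+\infty$,

$$
A(\pm u)Q(u\mp\eta)\sim\frac{4\kappa_-\kappa_+}{\sinh\zeta_-\sinh\zeta_+}\,e^{\pm(\Sigma+(L-1-2m)\eta)}s^{L+m+2}.
$$

Hence $W$ is a polynomial in $s$ of the form $4c_ms^{L+m+2}+\text{lower terms}$.

Since $W\equiv0$, the polynomial $W$ is divisible by $s^{2L+1}$. It also vanishes at $u_0=(\eta+i\pi)/2$, where $s=-\cosh\eta$. Indeed, $\tau(u_0)=A(u_0)=\mathcal C_2$, $A(-u_0)=0$ and $Q(u_0-\eta)=Q(u_0)$. So $W$ is divisible by $ps^{2L}$, which has degree $2L+2$.

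If $m<L$, this forces $W=0$ and $c_m=0$. Thus, when $c_0\cdots c_{L-1}\ne0$, we have $m=L$ and $W=c_Lps^{2L}=F$, which is (2). The difference of two monic solutions of degree $L$ solves (10) and has degree less than $L$, so it is zero.

### 5.2 A generic non-degeneracy property

Call an eigenvalue $\tau$ *good* if both of the following hold.

- **(a)** No nonzero $v\in\operatorname{span}(e_1,\dots,e_L)$ satisfies $v\bar\tau+\tau\bar v\equiv0$.
- **(b)** No nonzero $Q\in\operatorname{span}(s,\dots,s^L)$ satisfies $\tau Q\equiv A\bar Q$.

Condition (a) says $\det J\ne0$. Condition (b) implies $Q(\eta/2)\ne0$ for the Q-function just constructed. By Theorem 2, a good eigenvalue therefore has $\det M\ne0$.

By (10), condition (b) is also the non-vanishing of an $L\times L$ determinant. The product of this determinant with $\det J$ is a polynomial $\Delta(H_1,\dots,H_L)$ with coefficients holomorphic on $\mathcal P$. Put

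$$
G=\det\Delta(\hat H_1,\dots,\hat H_L).
$$

This function is holomorphic on $\mathcal P$. By simultaneous triangularisation of the $\hat H_\beta$, it is nonzero exactly where all eigenvalues are good.

**Claim.** *$G$ is not identically zero.*

*Proof.* We use a scaling limit suggested by the large-current limit of the open exclusion process [10].

For small $r$, the polynomial

$$
\Pi(z)=1-r^2z^2+(-1)^{L+1}z^{2L+2}
$$

has simple nonzero roots that depend holomorphically on $r^2$. The sum of the reciprocals of any subset of the roots is even in $r$, so it is not identically equal to $r$. Fix a small $r\ne0$ at which none of these finitely many sums equals $r$. Then every divisor $P$ of $\Pi$ with $P(0)=1$ has $P'(0)\ne-r$.

For small $\epsilon>0$ take $\psi_\pm=0$, $\varphi_+=1$ and $\coth\varphi_-=r/\epsilon$. Choose $\omega_\pm$ so that

$$
\mathcal C_3\cosh\eta\,(\epsilon\sinh\eta)^{L+1}=\mathcal C_1 .
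$$

Here $\mathcal C_2=0$. By (S1), every eigenvalue has the form

$$
\tau=\mathcal C_1\Big(1+\frac s{\cosh\eta}\Big)P_\epsilon(w),\qquad w=\frac{s}{\epsilon\sinh\eta},
$$

where $P_\epsilon$ is monic of degree $L+1$ and $P_\epsilon(0)=1$.

Put $x=\epsilon z$ and let $\epsilon\to0$. Locally uniformly in $z$,

$$
s\to0,\qquad w\to z,\qquad A/\mathcal C_1\to B:=1+rz .
$$

Our congruences become congruences modulo $z^{2L+1}$, and they pass to the limit. The bar now means $z\mapsto-z$.

Suppose $G$ is identically zero, and choose for each $\epsilon$ an eigenvalue that is not good. The coefficients of $P_\epsilon$ stay bounded. Otherwise, dividing by their norm and passing to a subsequence would give a nonzero polynomial $P_*$ of degree at most $L$ with $P_*\bar P_*\equiv0$, which is impossible by degree.

So along a subsequence $P_\epsilon\to P$, with $P\bar P\equiv B\bar B$. The polynomial $P\bar P$ is even and has leading term $(-1)^{L+1}z^{2L+2}$. Hence $P\bar P=\Pi$, and $P$ and $\bar P$ are coprime.

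A violation of (a) has the form $v=(1+s/\cosh\eta)\,q_\epsilon(w)$, and a violation of (b) has the form $Q=q_\epsilon(w)$. In both cases $\deg q_\epsilon\le L$ and $q_\epsilon(0)=0$. Normalise $q_\epsilon$ to have coefficient norm one and pass to a further subsequence. We obtain $q\ne0$, with $\deg q\le L$ and $q(0)=0$, in one of two cases.

*Case (a): $q\bar P+P\bar q\equiv0$.* The left side is even of degree at most $2L+1$, so it is zero. Then $P$ divides $q$, which is impossible by degree.

*Case (b): $Pq\equiv B\bar q$.* Then $Pq-B\bar q=cz^{2L+1}$ for a constant $c$. Multiply this equation by $\bar P$ and add $B$ times its reflection. Using $P\bar P=\Pi$, we find

$$
(-1)^{L+1}zq=c\,(\bar P-B).
$$

Thus $c\ne0$, and the coefficient of $z$ gives $P'(0)=-r$. This contradicts the choice of $r$. ∎

### 5.3 The spectrum is simple where $G\ne0$

We use the standard inhomogeneous form of (S1) [4, §4.1; 6, Proposition 2.1]. The matrix $\mathsf t$ is a polynomial in $s$ of degree at most $L+2$. Its coefficient of $s^{L+2}$ and its values at $s=0$ and $s=-\cosh\eta$ are scalars. Hence the difference of two of its eigenvalues lies in $\operatorname{span}(e_1,\dots,e_L)$.

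First, $\mathsf t$ has $2^L$ distinct eigenvalues for a dense set of $(\eta,\theta,\zeta_\pm,\kappa_\pm,\omega_\pm)$. As in [8], we see this by degenerating to one-site operators. Fix generic $\theta$ and let $\eta\to0$, so that $R(x)$ tends to the scalar $\sinh x$. By (8) and the Yang–Baxter conjugation, $\mathsf t(\theta_j)/\sinh\eta$ tends to a nonzero multiple of $K^+(\theta_j)K^-(\theta_j)$ acting on site $j$ alone.

For $\kappa_\pm=0$ this $2\times2$ matrix is diagonal, and its entries differ by

$$
\frac{\sinh(\zeta_-+\zeta_+)\sinh2\theta_j}{\sinh\zeta_-\sinh\zeta_+},
$$

which is generically nonzero. So some fixed linear combination of the $\mathsf t(\theta_j)$ has simple spectrum at some parameter value. Its discriminant is holomorphic in the parameters, and density follows.

Now fix our $\eta$ and a point of $\mathcal P$ where $G\ne0$. Approach it by a sequence of such parameter values, with $\theta\to0$ and with the points $0,\pm\theta_j$ distinct. Along a subsequence, the $2^L$ unit eigenvectors and their eigenvalues converge to eigenvectors and eigenvalues of $t$.

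Suppose two of these eigenvalue sequences, $\tau_n\ne\tilde\tau_n$, have the same limit $\tau$. Divide $\tau_n-\tilde\tau_n$ by the norm of its coefficient vector in the basis $(e_\beta)$, and call the result $v_n$. The function $v_n\bar\tau_n+\tilde\tau_n\bar v_n$ is a constant multiple of $\tau_n\bar\tau_n-\tilde\tau_n\bar{\tilde\tau}_n$. By (9), it vanishes at the $2L+1$ points $x=0,\pm\theta_j$.

By Hurwitz's theorem, a subsequential limit $v\ne0$ of the $v_n$ satisfies $v\bar\tau+\tau\bar v\equiv0$. This contradicts (a). So the $2^L$ limits are distinct, which is (H1).

All assertions of Theorem 3 therefore hold on $\mathcal P$ outside the zero set of $G\,c_0\cdots c_{L-1}$. ∎

Theorem 3 concerns generic non-diagonal boundaries. We do not claim (H1)–(H3) on special loci such as $\kappa_\pm=0$. There, Theorem 2 gives (3) whenever its two sides are defined.

## References

1. T. Bargheer, T. Batmunkh, P. Ryan, *Boundary one-point functions in the open XXZ spin chain with generic integrable boundaries*, arXiv:2610.27062.
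2. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.
3. A. Cavaglià, N. Gromov, F. Levkovich-Maslyuk, *Separation of variables and scalar products at any rank*, JHEP 09 (2019) 052.
4. J. Cao, W.-L. Yang, K. Shi, Y. Wang, *Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields*, arXiv:1307.2023.
5. S. Faldella, N. Kitanine, G. Niccoli, *Complete spectrum and scalar products for the open spin-1/2 XXZ quantum chains with non-diagonal boundary terms*, arXiv:1307.3960.
6. N. Kitanine, J.-M. Maillet, G. Niccoli, *Open spin chains with generic integrable boundaries: Baxter equation and Bethe ansatz completeness from SOV*, arXiv:1401.4901.
7. J. Cao, W.-L. Yang, K. Shi, Y. Wang, *On the complete-spectrum characterization of quantum integrable spin chains via the inhomogeneous T-Q relation*, arXiv:1409.5303.
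8. J.-M. Maillet, G. Niccoli, *On separation of variables for reflection algebras*, arXiv:1904.00852.
9. P. W. Claeys, C. Dimo, S. De Baerdemacker, A. Faribault, *Integrable spin-1/2 Richardson–Gaudin XYZ models in an arbitrary magnetic field*, arXiv:1810.06059.
10. A. Lazarescu, *Exact large deviations of the current in the asymmetric simple exclusion process with open boundaries*, arXiv:1311.7370, §IV.3.3.
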